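# Bounding SUSY on the Z peak, whatever the decay chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The $3\sigma$ excess of 18.4 events seen by ATLAS at 8 TeV in $Z$ + jets + $E_T^{\rm miss}$ was attributed to gluinos near 1 TeV. Later data have excluded such explanations one decay chain at a time. We derive limits on the 8 TeV signal that do not depend on the decay chain. They follow from an event-by-event inequality between 8 and 13 TeV rates, which we strengthen for gluinos using their Majorana nature. We work at leading order, for prompt decays and equal reconstruction efficiencies, and count events whose leptons exceed 50 and 25 GeV. At 95% CL, gluino pairs give at most 7 such events if $m_{\tilde g}\ge 900$ GeV, and at most 13 for any mass. Squark pairs produced by QCD give at most 14, and any gluon-fusion process at most 12. We obtain corresponding bounds for the other initial states and identify the cases that remain open.

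## I. Introduction

In 2015 ATLAS counted 29 events with a lepton pair on the $Z$ peak, jets and large missing transverse energy, against a background of $10.6\pm3.2$ [1]. Barenboim, Bernabeu, Mitsou, Romero and Vives [2] argued that an explanation needs heavy, strongly produced particles yielding about one $Z$ each. They built General Gauge Mediation (GGM) examples with gluinos of 900–1100 GeV. For two of these they found that the total cross-section grows by a factor 15–20 at 13 TeV.

The GGM interpretation was soon found to be in tension with other Run 1 data [3], and alternatives were proposed with compressed spectra, light squarks, mixed stops or heavy gluons [4]. Run 2 did not confirm the excess [5–8]. For one gauge-mediated decay chain, CMS excludes gluinos up to 1870 GeV [7].

These exclusions apply to specified models. The model-independent experimental limits constrain the visible cross-section at 13 TeV, and converting them to 8 TeV has required simulating the acceptance of each model at both energies. The closest work to ours, by Lu, Shirai and Terada [9], does this for a list of simplified models. They found that early Run 2 data disfavoured gluinos for the spectra they tried, and that lighter or valence-produced parents fared better.

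Here we remove the need to specify the decays. We bound from below the ratio of *accepted* rates at the two energies, uniformly over decay chains and cuts. Luminosity ratios [10,11] and the reweighting of events with parton densities [12] are standard tools. What is new, to our knowledge, is the resulting decay-independent limit on the excess, and the argument that strengthens it for gluinos and squarks. No simulation is used.

## II. The excess on the Z peak and the 13 TeV counts

The 8 TeV search [1] used $20.3\ {\rm fb}^{-1}$ and required:

- an opposite-sign $ee$ or $\mu\mu$ pair with $81<m_{\ell\ell}<101$ GeV and $p_T$ thresholds of 25 and 10–14 GeV;
- at least two jets with $p_T>35$ GeV, the leading two separated from the missing momentum by $\Delta\phi>0.4$;
- $E_T^{\rm miss}>225$ GeV and $H_T>600$ GeV, where $H_T$ includes the two leptons.

The excess is $18.4\pm6.3$ events, including the Poisson error. By signal we mean new-physics events whose selected pair comes from a $Z$. Three subsets of this selection have been examined again at 13 TeV.

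- **Region A** contains the events whose leptons have $p_T>50$ and 25 GeV. They pass the cuts of the 13 TeV ATLAS region SRZ, which otherwise repeats the selection with a lower jet threshold. With $14.7\ {\rm fb}^{-1}$, ATLAS observed 60 events and expected $53.5\pm9.3$ [5].
- **Region B** contains the events that also pass the CMS strong-production on-$Z$ cuts with $E_T^{\rm miss}>230$ GeV, and have either 2–3 jets, or 4–5 jets and no $b$ tag. These cuts include $86<m_{\ell\ell}<96$ GeV and a veto on extra leptons. Without (with) a $b$ tag, they also require $M_{T2}(\ell\ell)>80$ (100) GeV and a jet $p_T$ sum above 500 (200) GeV. With $137\ {\rm fb}^{-1}$, the six bins contain $5+14+10+4+2+3=38$ events [7]. The background is $29.4\pm8.8$, where we add the bin uncertainties linearly.
- **Region C** contains the events that pass the cuts of the remaining CMS categories: 4–5 jets with a $b$ tag and $E_T^{\rm miss}>250$ GeV, or at least six jets. With $35.9\ {\rm fb}^{-1}$, the highest $E_T^{\rm miss}$ bins of these categories contain two events in total [6].

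For $n$ observed events and background $b\pm\delta$, we obtain the 95% CL limit $S$ from the Gaussian CL$_s$ condition

$$
P\!\left(\frac{n-b-S}{\sqrt{b+S+\delta^2}}\right)=0.05\;P\!\left(\frac{n-b}{\sqrt{b+\delta^2}}\right), \tag{1}
$$

where $P$ is the normal distribution function. This gives $S_A=30.1$ and $S_B=29.0$. As usual for model-independent limits, we neglect signal in the control regions. For region C we subtract no background and use the Poisson limit $S_C=6.3$.

## III. Z-boson production at 8 and 13 TeV

### A. Scaling of an arbitrary process

Consider any tree-level process, with any number of final particles, initiated by partons $i$ and $j$. We label an event by the laboratory energies $E_1,E_2$ of these partons and by its final state $\omega$. Let $F_i(x)=xf_i(x,\mu)$. The expected number of 8 TeV events in region $X$ is

$$
N_X={\cal L}_8\int\frac{dE_1}{E_1}\frac{dE_2}{E_2}\,F_i(x_1)F_j(x_2)\int d\hat\sigma_{ij}(E_1,E_2;\omega)\,e^X_8(\omega), \tag{2}
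$$

where $x_k=E_k/(4\ {\rm TeV})$ and $e_8^X(\omega)$ is the probability that the event is selected.

By construction, the cuts defining $X$ imply those of the corresponding 13 TeV search. Our assumption about reconstruction is

$$
e^X_{13}(\omega)\ge\epsilon\,e^X_8(\omega). \tag{3}
$$

We quote results for $\epsilon=1$, the natural reference value for prompt isolated leptons. All limits scale as $1/\epsilon$.

At 13 TeV the same parton energies correspond to momentum fractions $\lambda x_k$, with $\lambda=8/13$. The measure $dE/E$, the partonic cross-section and all final momenta are unchanged. In particular, no particle crosses a rapidity cut. Apart from the efficiency, the integrand of Eq. (2) changes only by the factor

$$
r_i(x_1)\,r_j(x_2),\qquad r_i(x)=\frac{F_i(\lambda x)}{F_i(x)}. \tag{4}
$$

The integrand is non-negative. Hence, if the selected events have $\sqrt{\hat s}\ge M$,

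$$
\frac{N_X^{13}}{{\cal L}_{13}}\ \ge\ \epsilon\,R_{ij}(M)\,\frac{N_X}{{\cal L}_8},\qquad
R_{ij}(M)=\inf_{x_1x_2\ge (M/8\,{\rm TeV})^2} r_i(x_1)\,r_j(x_2). \tag{5}
$$

The gain $R_{ij}$ depends only on the proton. It is the best constant valid for all selections, because a selection can be concentrated near the infimum.

A model may contain several processes $\alpha$, each with its own gain. Summing Eq. (5) over them and imposing $N_X^{13}\le S_X$ gives, each at 95% CL,

$$
\sum_\alpha R_\alpha N_A^\alpha\le\frac{42}{\epsilon},\qquad
\sum_\alpha R_\alpha N_B^\alpha\le\frac{4.3}{\epsilon},\qquad
\sum_\alpha R_\alpha N_C^\alpha\le\frac{3.6}{\epsilon}. \tag{6}
$$

For pair production we may take $M$ to be twice the parent mass. The cuts also impose a threshold of their own. In the partonic rest frame, $\sqrt{\hat s}$ is the sum of the final energies, and each energy is at least the corresponding $|p_T|$. The triangle inequality, applied to the jet constituents and to the undetected particles, then gives

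$$
\sqrt{\hat s}\ \ge\ H_T+E_T^{\rm miss}\ >\ 825\ {\rm GeV}. \tag{7}
$$

When no mass is assumed we use $M=770$ GeV, which leaves some room for resolution effects.

### B. Production and decay of gluinos and squarks

Gluino pairs come from both $gg$ and $q\bar q$ collisions. Equation (5) alone would assign them the smaller gain, that of $q\bar q$. We now show that no decay chain can select this channel preferentially.

We consider $2\to2$ production followed by arbitrary tree-level cascades through narrow, non-overlapping resonances. The selection is evaluated on the decay products. At fixed gluino momenta, the decays can then depend on the initial state only through the gluino colours and spins.

The colour dependence disappears on summing over final colours. For the spin $\mathbf s$, CPT invariance and the absence of absorptive phases give, in the gluino rest frame,

$$
\left|{\cal M}\big(\tilde g(\mathbf s)\to f(\mathbf p_k,\mathbf s_k)\big)\right|^2=
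\left|{\cal M}\big(\tilde g(-\mathbf s)\to \bar f(\mathbf p_k,-\mathbf s_k)\big)\right|^2 , \tag{8}
$$

because the gluino is its own antiparticle. Relations of this kind are known from neutralino and heavy-neutrino decays [13].

After summing over final spins, the decay matrices for $f$ and $\bar f$ at the same momenta are therefore $D(1+\mathbf v\cdot\boldsymbol\sigma)$ and $D(1-\mathbf v\cdot\boldsymbol\sigma)$. Conjugating the products of either gluino leaves the selection unchanged, since both selected leptons come from one $Z$. The two matrices thus enter with equal weight, and their sum is proportional to the identity. It follows that the selection probability, averaged over decays, is a function of the two gluino momenta alone. It is the same function for $gg$ and $q\bar q$.

Next we compare the two channels at equal momenta. For parent mass $m$, define

$$
t_m=\hat t-m^2,\qquad u_m=\hat u-m^2,\qquad p=\frac{t_mu_m}{\hat s^2},\qquad z=\frac{m^2\hat s}{t_mu_m}.
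$$

In the physical region $0<p\le1/4$ and $0<z\le1$. Let $a$ and $b$ be the spin- and colour-averaged squared amplitudes for $gg$ and $q\bar q$, divided by $g_s^4$. For gluinos with decoupled squarks they are [14]

$$
a=\frac94(1-p)\left[\frac1p-2+4z(1-z)\right]\ge\frac{27}{8},\qquad
b=\frac83\left[1-2p(1-z)\right]\le\frac83 . \tag{9}
$$

Thus $a\ge\xi b$ at every energy and angle, with $\xi=81/64$.

Squarks of a common mass $m_{\tilde q}$ add to $b$ the terms [14]

$$
-\frac83\left[\frac{m^2\hat s+t_m^2}{\hat s\,T}+\frac{m^2\hat s+u_m^2}{\hat s\,U}\right]
+\frac{32}{27}\left[\frac{t_m^2}{T^2}+\frac{u_m^2}{U^2}\right]+\frac{8}{27}\frac{m^2\hat s}{TU}, \tag{10}
$$

where $T=m_{\tilde q}^2-\hat t$ and $U=m_{\tilde q}^2-\hat u$ are both at least $m_{\tilde q}^2$. Comparing term by term, this sum is negative if $T,U\ge4\hat s/9$. For $m_{\tilde q}\ge2.5$ TeV, the range favoured in Ref. [2], the inequality $a\ge\xi b$ therefore holds up to $\sqrt{\hat s}=3.75$ TeV. Above that energy it is not needed, since the densities of Sec. III C give a gain above 20 in both channels.

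Squarks have no spin, so their decays are automatically independent of the initial state. For squark–antisquark production by QCD alone, which covers stops and light squarks with a decoupled gluino, the amplitudes are [15]

$$
a=\left(\frac16-\frac{3p}{8}\right)(1-2z+2z^2),\qquad b=\frac49\,p\,(1-z). \tag{11}
$$

Setting $v=1-z$ and using $p\le1/4$, we find

$$
\frac ab\ \ge\ \frac{21}{32}\left(\frac1v-2+2v\right)\ \ge\ \frac{21}{16}\left(\sqrt2-1\right).
$$

For squarks we may therefore take $\xi=0.54$.

To combine the channels, define

$$
G=F_g(x_1)F_g(x_2),\qquad Q=\sum_q\left[F_q(x_1)F_{\bar q}(x_2)+F_{\bar q}(x_1)F_q(x_2)\right].
$$

At fixed parent momenta the accepted rate is proportional to

$$
aG+bQ=(a-\xi b)\,G+b\,(\xi G+Q).
$$

Both coefficients on the right are non-negative and independent of the beam energy. With primes denoting evaluation at $(\lambda x_1,\lambda x_2)$, Eqs. (5) and (6) then hold for the sum of the two channels with

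$$
R_{\rm pair}(M)=\inf_{x_1x_2\ge (M/8\,{\rm TeV})^2}\ \min\left\{\frac{G'}{G},\ \frac{\xi G'+Q'}{\xi G+Q}\right\}. \tag{12}
$$

No branching ratio or daughter mass appears in this expression.

### C. Numerical values of the gain

We use the leading-order GRV densities [16], whose closed form allows the numbers to be checked with a calculator. At their evolution variable $s=2.4$, which corresponds to $\mu\simeq690$ GeV, and with $L=\ln(1/x)$, they read

$$
\begin{aligned}
xu_v&=4.526\,x^{0.5324}\left(1-1.218x^{0.2822}+2.425x-1.671x^{3/2}\right)(1-x)^{4.366},\\
xd_v&=0.7948\,x^{0.376}\left(1+0.2465x^{0.6348}+0.220x-0.3585x^{3/2}\right)(1-x)^{5.200},\\
x(\bar d-\bar u)&=0.1617\,x^{0.397}\left(1+44.863x^{0.9694}-43.615x\right)(1-x)^{9.491},\\
x(\bar d+\bar u)&=\left[\frac{0.554-0.981x+1.959x^2}{x^{0.1468}L^{0.5628}}+0.000949\,e^{3.1505\sqrt L}\right](1-x)^{9.193},\\
xg&=\left[\frac{2.242-4.599x+3.689x^2}{x^{0.490}L^{2.298}}+0.00574\,e^{3.453\sqrt L}\right](1-x)^{9.101}.
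\end{aligned} \tag{13}
$$

Table I evaluates them at $x_n=0.225\,\lambda^{n/2}$. On this grid $r_i(x_n)=F_i(x_{n+2})/F_i(x_n)$, and the pair $(n_1,n_2)$ has $\sqrt{\hat s}=1.8\,\lambda^{(n_1+n_2)/4}$ TeV. We neglect $s$, $c$ and $b$ annihilation in $Q$, a percent-level effect. Elsewhere we take $r_{s,c,b}\ge r_u$, which the tabulated sea satisfies by a wide margin.

**Table I.** Momentum densities $F_i(x_n)$.

| $n$ | $x_n$ | $g$ | $u$ | $d$ | $\bar u$ | $\bar d$ |
|---|---|---|---|---|---|---|
| −4 | 0.594 | 0.00130 | 0.0418 | 0.00703 | 0.000103 | 0.000158 |
| −3 | 0.466 | 0.00844 | 0.121 | 0.0274 | 0.000765 | 0.00141 |
| −2 | 0.366 | 0.0300 | 0.221 | 0.0634 | 0.00277 | 0.00562 |
| −1 | 0.287 | 0.0752 | 0.317 | 0.111 | 0.00730 | 0.0147 |
| 0 | 0.225 | 0.152 | 0.397 | 0.163 | 0.0158 | 0.0297 |
| 1 | 0.177 | 0.267 | 0.459 | 0.216 | 0.0295 | 0.0507 |
| 2 | 0.138 | 0.427 | 0.504 | 0.265 | 0.0489 | 0.0768 |
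| 3 | 0.109 | 0.643 | 0.538 | 0.310 | 0.0737 | 0.107 |
| 4 | 0.0852 | 0.927 | 0.564 | 0.350 | 0.103 | 0.140 |
| 5 | 0.0668 | 1.29 | 0.585 | 0.387 | 0.137 | 0.176 |
| 6 | 0.0524 | 1.76 | 0.605 | 0.421 | 0.175 | 0.214 |
| 7 | 0.0411 | 2.34 | 0.624 | 0.455 | 0.217 | 0.255 |
| 8 | 0.0323 | 3.05 | 0.645 | 0.489 | 0.263 | 0.299 |
| 9 | 0.0253 | 3.92 | 0.669 | 0.527 | 0.313 | 0.347 |
| 10 | 0.0199 | 4.98 | 0.699 | 0.569 | 0.369 | 0.401 |
| 12 | 0.0122 | 7.76 | 0.780 | 0.674 | 0.502 | 0.530 |
| 14 | 0.00752 | 11.7 | 0.902 | 0.818 | 0.672 | 0.695 |
| 16 | 0.00463 | 17.1 | 1.08 | 1.01 | 0.892 | 0.911 |

We find the infima numerically on this grid, for $n_1+n_2\le7,\ 2,\ 0,\ -2$. The results are in Table II.

For $uu$, $gg$ and the pair-production ratios, the minimum is at the most central boundary point: $(3,4)$, $(1,1)$, $(0,0)$ and $(-1,-1)$, respectively. For $ug$ it is on the boundary at $u$-quark index $2,0,-1,-2$, and for $u\bar u$ at $1,0,-1,-2$. For example, gluinos of 900 GeV give

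$$
\frac{\xi G'+Q'}{\xi G+Q}=
\frac{\frac{81}{64}(0.427)^2+2(0.504\times0.0489+0.265\times0.0768)}
{\frac{81}{64}(0.152)^2+2(0.397\times0.0158+0.163\times0.0297)}\simeq6.2. \tag{14}
$$

The ratio rises to 6.5 at $(-1,1)$ and to 7.5 at $(-2,2)$. Quadratic interpolation in rapidity lowers the grid minima by less than 3%, so we reduce each by at least that amount.

**Table II.** Adopted gains $R$, with the grid minima in parentheses.

| Process | $M=0.77$ TeV | 1.41 TeV | 1.80 TeV | 2.29 TeV |
|---|---|---|---|---|
| any two partons | 1.1 (1.17) | 1.3 (1.37) | 1.5 (1.61) | 2.0 (2.09) |
| $q\bar q$, same flavour | 1.7 (1.76) | 2.6 (2.68) | 3.5 (3.61) | 5.3 (5.57) |
| $qg$ or $\bar qg$ | 1.9 (2.02) | 2.6 (2.75) | 3.3 (3.49) | 4.9 (5.07) |
| $gg$ | 3.6 (3.81) | 5.6 (5.82) | 7.6 (7.92) | 12 (12.6) |
| $\tilde q\tilde q^*$ by QCD | 3.0 (3.14) | 4.1 (4.23) | 5.2 (5.44) | 7.7 (7.98) |
| $\tilde g\tilde g$ | 3.3 (3.45) | 4.6 (4.82) | 6.0 (6.25) | 8.9 (9.23) |

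The GRV fit is old, but only ratios of densities enter, and these can be compared with a more recent fit. Summing the even rows of Table I over rapidity gives the inclusive gains for $(gg,u\bar u,d\bar d)$. They are $(4.5,\,2.4,\,2.5)$ at 0.68 TeV and $(5.2,\,2.7,\,2.8)$ at 0.87 TeV. Interpolating to 750 GeV gives $(4.7,\,2.5,\,2.6)$, against $(4.7,\,2.5,\,2.7)$ in Ref. [11].

The scale dependence is also mild. At $\mu\simeq320$ GeV, the central $gg$ gain at 1.8 TeV falls from 7.9 to 7.5. These are checks on the input and do not amount to a full uncertainty analysis.

## IV. Limits on General Gauge Mediation and its alternatives

Combining Eq. (6) with Table II gives our main result, Table III.

**Table III.** Upper limits at 95% CL on $\epsilon N_A$, for arbitrary decay chains. The observed excess is 18.4 events. For pair production, the last three columns correspond to parent masses above about 0.71, 0.90 and 1.15 TeV.

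| Process | any mass | $\sqrt{\hat s}\ge1.41$ TeV | $\ge1.80$ TeV | $\ge2.29$ TeV |
|---|---|---|---|---|
| any two partons | 39 | 33 | 28 | 21 |
| $q\bar q$, same flavour | 25 | 17 | 12 | 8.0 |
| $qg$ or $\bar qg$ | 23 | 17 | 13 | 8.6 |
| $gg$ | 12 | 7.5 | 5.6 | 3.5 |
| $\tilde q\tilde q^*$ by QCD | 14 | 11 | 8.1 | 5.5 |
| $\tilde g\tilde g$ | **13** | 9.2 | **7.0** | 4.8 |

The CMS regions are narrower and give stronger limits. For any process,

$$
\epsilon N_B\le4.0,\qquad \epsilon N_C\le3.3. \tag{15}
$$

For gluinos above 900 GeV these limits become 0.72 and 0.60.

In the mass window of Ref. [2], gluino pairs can thus supply at most 38% of the central excess through region A. Raising the number of $Z$ bosons per gluino, changing the neutralino composition or replacing the gravitino by a massive particle does not relax this bound.

A model could still place events outside region A, with one soft lepton. For an energetic $Z$, its spin limits how often this happens. Let the $Z$ have transverse momentum $q\ge200$ GeV along the $x$ axis, and let $E=\sqrt{q^2+m_Z^2}$. Let $\mathbf n$ be the lepton direction in the $Z$ rest frame. In the frame where the $Z$ has zero rapidity, the leptons have

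$$
p_x=\tfrac12(q\pm En_x),\qquad p_z=\pm\tfrac12m_Zn_z .
$$

Both thresholds of region A are passed when $|n_x|<c$, where $c=(q-50\ {\rm GeV})/E$.

For any polarisation, the part of the decay distribution that is even in $\mathbf n$ is $\frac{3}{8\pi}(1-n_k\rho_{kl}n_l)$. Here $\rho$ is real, symmetric, positive semidefinite and of unit trace. The odd part integrates to zero over $|n_x|<c$, so

$$
{\rm Prob}(|n_x|<c)=\frac{3c+c^3}{4}+\frac34\rho_{xx}\,c\,(1-c^2)\ \ge\ \kappa(q)\equiv\frac{3c+c^3}{4}. \tag{16}
$$

This gives $\kappa=0.59$, 0.72 and 0.79 at $q=200$, 300 and 400 GeV.

For these decays the lepton rapidities obey

$$
\sinh|y_\ell-y_Z|\le\frac{m_Z\sqrt{1-n_x^2}}{q-E|n_x|}\le\frac{m_Z\sqrt{1-c^2}}{50\ {\rm GeV}}<\sinh1.1,
$$

since the middle expression increases with $|n_x|$. Suppose that $|y_Z|\le1.3$ and that $q$ plus the jet $p_T$ sum exceeds 600 GeV. Then the rapidity and $H_T$ cuts are passed as well. At the level of kinematic cuts, at least a fraction $\kappa(q)$ of such selected events lies in region A. For other events, $\kappa$ is only an estimate of that fraction.

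The points GGM2 and GGM3 of Ref. [2] have gluinos of 911 and 985 GeV and predict 28.0 and 13.1 events. If these events come from gluino pairs, Table III requires 75% and 47% of them, respectively, to have a soft lepton. The $Z$ momenta in the neutralino rest frame are 203 and 448 GeV. Taken as typical values of $q$, they indicate soft fractions of at most about 40% and 20%.

The scope of these limits is restricted in four ways.

1. **Initial-state radiation.** The gluino and squark rows assume that the decay products supply the selected objects. If a hard initial-state jet is essential, the general rows for the $2\to3$ processes apply. Above 900 GeV the limit is then 13 instead of 7.
2. **Displaced decays.** The 8 TeV search accepted hard leptons with impact parameters up to 1 mm, whereas the 13 TeV ATLAS search cuts on their significance. Long-lived particles can therefore have $\epsilon\ll1$.
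3. **Remaining prompt models.** We do not exclude signals dominated by soft leptons. Nor do we exclude quark-initiated signals whose entry in Table III exceeds 18.4, provided they mostly avoid regions B and C.
4. **Precision.** The gains are leading-order values, and the confidence levels include only experimental uncertainties. For a specified decay chain, a dedicated analysis [5–8] can give a much stronger limit.

## V. Prospects with the full Run 2 data

Quark-initiated processes remain open because the inclusive count we use is based on only $14.7\ {\rm fb}^{-1}$. The full Run 2 searches [7,8] impose further cuts, notably on $M_{T2}$.

Equation (5) shows what is needed to cover them. Since $R\ge1.1$ for every initial state, 18.4 events in region A imply a visible cross-section of at least 1.0 fb in SRZ at 13 TeV. Scaling the background of Ref. [5] to $139\ {\rm fb}^{-1}$ gives about 506 events. By Eq. (1), a count equal to this background would exclude 1.0 fb if the background uncertainty were below about 13%, compared with 17% in Ref. [5]. With a 5% uncertainty, the expected limits would be about 9 events for any process and 1.7 for gluinos above 900 GeV.

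## VI. Conclusions

We have bounded the new-physics contribution to the ATLAS $Z$-peak excess without choosing a decay chain. Comparing events with identical laboratory momenta at 8 and 13 TeV removes the acceptance from the problem. For gluinos, the cancellation of spin correlations and the bound $a/b\ge81/64$ prevent the decays from favouring the slowly growing $q\bar q$ channel.

Reference [2] concluded that any explanation needs heavy, strongly produced particles. Under the assumptions stated above, gluino pairs in the mass range it proposed give at most 7 events with leptons above 50 and 25 GeV, however they decay. Gluino pairs, QCD-produced squark pairs and gluon-fusion processes all fall short of the central excess in this region at every mass. Repeating the inclusive selection on data already recorded would test the remaining initial states.
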